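# Full non-degeneracy and Morse index of double-tower solutions for the nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta u+V(|y|)u=u^p$ in $\mathbb R^N$, where $p$ is subcritical and $V(r)$ behaves like $1+ar^{-m}$. Gao and Guo proved that the double-tower solutions with $2k$ bumps are non-degenerate in a space of symmetric functions when $m>\max\{4/(p-1),4\}$. We remove the symmetry restriction on the kernel and allow every $m>0$. For large $k$ outside an explicit sparse set of resonant values, the kernel in $H^1(\mathbb R^N)$ comes only from rotations, and we compute the Morse index. Under the hypotheses of Gao and Guo, the resonant set is finite for almost every $a$. We also construct potentials for which an additional kernel appears for infinitely many $k$.

## 1. Introduction

Standing waves of the focusing Schrödinger equation with a radial potential lead to the problem

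$$-\Delta u+V(|y|)u=u^p,\qquad u>0,\qquad u\in H^1(\mathbb R^N),\tag{1.1}$$

where $N\ge3$ and $1<p<\frac{N+2}{N-2}$. The solutions studied here are built from the positive radial solution $U\in H^1$ of $-\Delta U+U=U^p$. It is known ([8, 11]; see also [2, Lemma 3.1]) that $U$ is unique, that $U\le Ce^{-|y|}$ and $|\nabla U|\le CU$, and that $-\Delta+1-pU^{p-1}$ has Morse index one and kernel spanned by $\partial_1U,\dots,\partial_NU$. We write $U_z=U(\cdot-z)$.

For potentials behaving like $1+ar^{-m}$ with $a>0$, Wei and Yan [12] found solutions with bumps at the vertices of a large regular polygon. Guo, Musso, Peng and Yan [6] proved their non-degeneracy among functions with the same symmetries. Duan and Musso [3] replaced the polygon by two parallel ones.

To describe their solutions, let $\mathcal R$ be the rotation by $\theta=2\pi/k$ in the $(y_1,y_2)$-plane and let $J_\alpha$ be the reflection $y_\alpha\mapsto-y_\alpha$. Put

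$$x=Re_1+\tfrac\ell2e_3,\qquad x_j^+=\mathcal R^jx,\qquad x_j^-=J_3x_j^+,\qquad d=2R\sin\tfrac\pi k ,$$

with $-k/2<j\le k/2$. Thus $d$ is the side of each polygon and $\ell$ is the distance between the polygons. Let $X$ be the set of these $2k$ points and let $W_{d,\ell}=\sum_{z\in X}U_z$. Denote by $H_s$ the space of functions invariant under $\mathcal R,J_2,J_4,\dots,J_N$.

**Theorem A** ([3], as quoted in [4]). *Let $V$ be positive and bounded, with $V(r)=1+ar^{-m}+O(r^{-m-\sigma})$, where $a,\sigma>0$ and $m>\max\{\frac4{p-1},2\}$. For large $k$, (1.1) has a solution $u_k=W_{d,\ell}+\omega_k$ with $d/\ln k$ near $m$, $\ell/\ln k$ near $m+2$, $\omega_k\in H_s$ and $\|\omega_k\|_{H^1}\to0$.*

The preprint version of [3] states this for $m>1$. Consider the linearized operator $L_k=-\Delta+V-pu_k^{p-1}$ on $H^1(\mathbb R^N)$.

**Theorem B** (Gao and Guo [4, Theorem 1.1]). *Suppose moreover that $m>\max\{\frac4{p-1},4\}$ and*

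$$V=1+\frac a{r^m}+\frac{a_2}{r^{m+1}}+O(r^{-m-2}),\qquad V'=-\frac{am}{r^{m+1}}-\frac{a_2(m+1)}{r^{m+2}}+O(r^{-m-3}).$$

*Then $\ker L_k\cap H_s=\{0\}$ for large $k$.*

The operator $L_k$ has $2kN$ small eigenvalues, and only four of them belong to $H_s$. The full kernel always contains

$$\mathcal Z_k=\operatorname{span}\{\psi_{\alpha\alpha'}\},\qquad \psi_{\alpha\alpha'}=y_\alpha\partial_{\alpha'}u_k-y_{\alpha'}\partial_\alpha u_k .$$

We ask whether it contains anything else. Our assumption is the following.

**(V)** $V\in C^1([0,\infty))$, $\inf V>0$ and $V(r)\to1$. There are $a>0$, $m>0$ and $\sigma\in(0,1]$ such that, as $r\to\infty$ and uniformly for $|s|\le1$,

$$V'(r)=-\frac{am}{r^{m+1}}+O(r^{-m-1-\sigma}),\qquad V'(r+s)-V'(r)=\frac{am(m+1)s}{r^{m+2}}+O(r^{-m-2-\sigma}).$$

A $C^1$ potential as in Theorem B satisfies (V) with $\sigma=1$.

Call a function *symmetric* if it is invariant under the group $\mathcal G_k$ generated by $\mathcal R,J_2,J_3,\dots,J_N$. Fix $C_*>\max\{m+2,1/m\}$ and put $\mathscr S_k(C_*)=[C_*^{-1}\ln k,\,C_*\ln k]^2$. A *double-tower solution* is a symmetric solution of (1.1) such that

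$$\|u-W_{d,\ell}\|_\infty\le\varepsilon_0\quad\text{for some }(d,\ell)\in\mathscr S_k(C_*).$$

Here $\varepsilon_0$ is a small constant independent of $k$, fixed in Section 2. The solutions of Theorem B are of this kind: they are even in $y_3$ by construction [3], and $\|\omega_k\|_\infty\to0$ by [4, Section 2].

Next we define the resonant values of $k$. Let $\Gamma$ be the decaying fundamental solution of $-\Delta+1$, and set

$$\gamma=\int U^pe^{y_1},\qquad A=\frac{am}2\int U^2,\qquad \tau(s)=-\frac{\gamma^2\Gamma'(s)}s,\qquad\lambda(s)=-\frac{s\tau'(s)}{\tau(s)}.$$

Since $\tau$ is a positive multiple of $s^{-N/2}K_{N/2}(s)$, the Bessel asymptotics give

$$\tau(s)\sim Cs^{-\frac{N+1}2}e^{-s},\qquad\lambda(s)=s+\tfrac{N+1}2+O(s^{-1}),\qquad\lambda'(s)\to1.\tag{1.2}$$

For large $k$, let $d_k,\ell_k$ be the unique large solutions of

$$d_k^{m+2}\tau(d_k)=A\theta^m,\qquad2\tau(\ell_k)=\theta^2\tau(d_k),\tag{1.3}$$

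and put $\Lambda_k=\lambda(\ell_k)$. This number depends only on $N,p,m,a,k$, and $\Lambda_k\sim(m+2)\ln k$. Let

$$\kappa_0=\min\Big\{\frac{(p-1)m}2,\ \sqrt{m^2+(m+2)^2}-m-2\Big\}>0,$$

and fix $\kappa>0$ with $\kappa<\kappa_0$ and $\kappa\le\sigma$. We call $k$ *resonant* if

$$|\Lambda_k-n^2|\le\delta_k:=k^{-\kappa}(\ln k)^{-2\kappa/3}\quad\text{for some integer }n.\tag{1.4}$$

Our results are as follows.

**Theorem 1.1.** *Assume (V). For every large $k$, (1.1) has exactly one double-tower solution $u_k$, and the following hold.*

*(i) $\ker L_k\cap H_s=\{0\}$.*

*(ii) $\dim\mathcal Z_k=3N-6$, and $\dim\ker L_k$ is either $3N-6$ or $3N-4$.*

*(iii) If $k$ is not resonant, then $\ker L_k=\mathcal Z_k$, and the Morse index of $u_k$ in $H^1(\mathbb R^N)$ is*

$$4k+2\big\lfloor\sqrt{\Lambda_k}\big\rfloor+N-1 .$$

**Theorem 1.2.** *(i) The number of resonant $k\le K$ is $O(K^{1-\kappa}+\sqrt{\ln K})$.*

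*(ii) Let $\sigma=1$ and $m>\max\{\frac2{p-1},1+\sqrt6\}$, as is the case in Theorem B. Then $\kappa_0>1$, and we take $\kappa=1$. For $a$ outside a Lebesgue null set depending only on $N,p,m$, there are finitely many resonant $k$. For such $a$, the conclusions of Theorem 1.1(iii) hold for all large $k$.*

The exceptions in these theorems cannot be removed under (V).

**Theorem 1.3.** *Let $m>0$, $0<\sigma\le1$ and $\sigma<\kappa_0$. For every $a$ in a dense $G_\delta$ subset of $(0,\infty)$, there is a smooth potential satisfying (V) with these constants such that $\dim\ker L_k=3N-4$ for infinitely many $k$.*

**Remark 1.4.** Theorem 1.1(i) extends Theorem B to all $m>0$. Neither Theorem A nor Theorem B is used in the proofs. The resonance comes from modulating the distance between the polygons with angular frequency $n$. The tension of each polygon contributes about $n^2$ to the second variation, and the attraction between the polygons contributes about $-\Lambda_k$. The space $H_s$ contains only the frequency $n=0$.

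**Remark 1.5.** The Fourier decomposition in Section 3 follows the work of Musso and Wei [10] and of Liu and Sun [9] on crown and double-crown solutions of the Yamabe equation. An exceptional frequency also occurs in [9], but it is fixed by the dimension and produces no kernel. For non-degeneracy in the autonomous Schrödinger equation, see [1]. The single-polygon part of our model matrix appears in del Pino, Wei and Yao [2] and in He, Liu, Wang and Wu [7]. Our use of local Pohozaev identities is inspired by [4, 6], and uniqueness by counting degrees goes back at least to [5].

Up to logarithms, the smallest relevant eigenvalues have size $k^{-m-2}$, while neighbouring bumps interact with strength $k^{-m}$. For small $m$, the errors in an entrywise expansion therefore exceed the eigenvalues. We avoid this by cutting $\nabla u_k$ along the Voronoi cells of $X$ in the Birman–Schwinger formulation. The resulting matrix satisfies exact translation and rotation identities, and these force the large errors to cancel.

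Section 2 constructs the solutions for all $m>0$, with sharp pointwise estimates. Section 3 proves (i)–(iii) of Theorem 1.1. Section 4 proves uniqueness and Theorems 1.2 and 1.3. The Pohozaev computation and some basic estimates are in Appendices A and B.

## 2. The double-tower solutions revisited

Let $\Pi=\operatorname{span}\{e_1,e_3\}$, and let $\mathscr P_k$ be the rectangle of points $x\in\Pi$ with $(d,\ell)\in\mathscr S_k(2C_*)$. All estimates hold for large $k$, uniformly in $x\in\mathscr P_k$. They depend on $V$ only through $\inf V$, $\|V\|_{C^1}$ and the constants in (V). We write

$$W=W_{d,\ell},\quad G=(-\Delta+V)^{-1},\quad r=|x|\asymp k\ln k,\quad g(s)=-\frac{V'(s)}s,\quad\mu=\frac{g(r)}2\int U^2 .$$

Let $\rho(y)=\operatorname{dist}(y,X)$, and let $\Omega_z$ be the Voronoi cell of $z\in X$. The cells depend only on $k$, and

$$\Omega:=\Omega_x=\{|\arg(y_1+\mathrm iy_2)|<\pi/k,\ y_3>0\}.$$

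Set $D=\min\{d,\ell\}$, $D'=\sqrt{d^2+\ell^2}-\max\{d,\ell\}$, $\vartheta=\frac12\min\{p-1,1\}$ and

$$\epsilon=e^{-\vartheta D}+e^{-D'}+k^{-m}+k^{-2\sigma}.$$

Then $D'\le(\sqrt2-1)D$, and $\epsilon$ is bounded by a negative power of $k$.

We write $f=\tilde O(f_1)$ if, for every $s>0$, $|f|\le k^sf_1$ for large $k$. An estimate containing $\beta$ is asserted for every fixed $\beta\in[0,1)$, with constants depending on $\beta$. We may therefore give up a little of the exponent in order to sum or integrate. We may also replace $e^{-\beta s}$ by $\tilde O(e^{-s})$ when $0\le s\le C\ln k$. For example,

$$\sum_{z\in X'}(U_z+|\nabla U_z|)\le Ce^{-\beta\operatorname{dist}(y,X')}\qquad\text{for }X'\subset X.\tag{2.1}$$

We will also use the elementary inequality

$$(p-1)s+t\ge s+\vartheta(s+t)\qquad\text{for }0\le s\le t.\tag{2.2}$$

Let $\mathcal C$ be the space of continuous symmetric functions vanishing at infinity, and let $\|f\|_\beta=\sup e^{\beta\rho}|f|$. Fix a radial function $0\le\chi\in C_c^\infty(B_1)$, $\chi\not\equiv0$, and put $Y=\chi\nabla U$. Then $\int Y\otimes\nabla U=bI$ with $b>0$. For $\mathbf c\in\Pi$, let $Y_{\mathbf c}$ be the symmetric function equal to $\mathbf c\cdot Y(y-x)$ in $\Omega$. Note that $\int\phi\,Y(\cdot-x)\in\Pi$ for $\phi\in\mathcal C$.

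**Lemma 2.1.** *If $f\in\mathcal C$ and $\|f\|_\beta<\infty$, the problem*

$$-\Delta\phi+V\phi-pW^{p-1}\phi=f+Y_{\mathbf c},\qquad\int\phi\,Y(\cdot-x)=0$$

*has a unique solution $(\phi,\mathbf c)\in\mathcal C\times\Pi$, and $\|\phi\|_\beta+\|\nabla\phi\|_\beta+|\mathbf c|\le C_\beta\|f\|_\beta$.*

*Proof.* Write the equation as $\phi=G(pW^{p-1}\phi+f+Y_{\mathbf c})$. Since $W\le Ce^{-\rho/2}$, finitely many applications of Lemma B.1 show that $\|\phi\|_\beta<\infty$.

Suppose that, along a sequence $k\to\infty$, there are solutions with $\|\phi\|_\beta+|\mathbf c|=1$ and $\|f\|_\beta\to0$. A subsequence of $(\phi(\cdot+x),\mathbf c)$ converges locally uniformly to a bounded, hence exponentially decaying, solution of

$$-\Delta\phi_\infty+\phi_\infty-pU^{p-1}\phi_\infty=\mathbf c_\infty\cdot Y,\qquad\int\phi_\infty Y=0.$$

Testing with $\nabla U$ gives $\mathbf c_\infty=0$, and the non-degeneracy of $U$ then gives $\phi_\infty=0$. By symmetry and the decay of $W$, $\|W^{p-1}\phi\|_\beta\to0$. Lemma B.1 yields $\|\phi\|_\beta\to0$, a contradiction.

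The gradient bound also follows from Lemma B.1. Existence follows from the Fredholm alternative in $\mathcal C\times\Pi$. ∎

**Lemma 2.2.** *The error $\mathcal E=W^p-\sum_zU_z^p-(V-1)W$ satisfies $\|\mathcal E\|_\beta=\tilde O(\epsilon)$.*

*Proof.* Let $\rho_1=\operatorname{dist}(y,X\setminus\{x\})$. In $\Omega$ we have $\rho\le\rho_1$ and $\rho+\rho_1\ge D$. By (2.1) and (2.2),

$$0\le W^p-\sum_zU_z^p\le pW^{p-1}(W-U_x)\le Ce^{-\beta((p-1)\rho+\rho_1)}\le Ce^{-\beta\vartheta D}e^{-\beta\rho}.$$

Also $|V-1|W\le Cr^{-m}e^{-\beta\rho}$, because at each point either $|y|\ge r/2$ or $\rho\ge r/2$. ∎

**Proposition 2.3.** *There is $\varepsilon_1>0$ with the following property. For each $x\in\mathscr P_k$ there is exactly one $(\phi,\mathbf c)\in\mathcal C\times\Pi$ with $\|\phi\|_0\le\varepsilon_1$ such that $u=W+\phi$ satisfies*

$$-\Delta u+Vu=u_+^p+Y_{\mathbf c},\qquad\int\phi\,Y(\cdot-x)=0.\tag{2.3}$$

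*This pair is $C^1$ in $x$, and*

$$\|\phi\|_\beta+\|\nabla\phi\|_\beta=\tilde O(\epsilon),\tag{2.4}$$

$$|1_\Omega u^2-U_x^2|+|u-U_x|U_x\le\tilde O(\epsilon)\,e^{-|y-x|/10}.\tag{2.5}$$

*Proof.* Apply Lemma 2.1 with $f=\mathcal E+(W+\phi)_+^p-W^p-pW^{p-1}\phi$. The nonlinear part is bounded by $C|\phi|^{1+2\vartheta}$. On $\{\|\phi\|_0\le\varepsilon_1\}$ it has Lipschitz constant $C\varepsilon_1^{2\vartheta}$, so we obtain a contraction of this ball when $\varepsilon_1$ is small.

For large $k$, the closed subset $\{\|\phi\|_\beta\le2C_\beta\|\mathcal E\|_\beta\}$ is invariant and so contains the fixed point. This gives (2.4). The implicit function theorem gives the $C^1$ dependence.

In $\Omega$ we have $|u-U_x|\le|\phi|+Ce^{-\beta D/2}=\tilde O(\epsilon)$. Outside $\Omega$ we have $|y-x|\ge D/2$, so $U_x\le Ce^{-D'}e^{-|y-x|/10}$. These bounds give (2.5). ∎

By (2.4), the vector $\mathcal F(x)=\int_\Omega Y_{\mathbf c}\nabla u\in\Pi$ equals $(bI+o(1))\,\mathbf c(x)$. The following expansion is proved in Appendix A.

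**Proposition 2.4.** *We have*

$$\begin{aligned}\mathcal F_1&=R\Big[\mu\big(1+\tilde O(\epsilon)\big)-4\sin^2\tfrac\pi k\,\tau(d)\big(1+\tilde O(\epsilon)\big)\Big],\\ \mathcal F_3&=\tfrac\ell2\Big[\mu\big(1+\tilde O(\epsilon)\big)-2\tau(\ell)\big(1+\tilde O(\epsilon)\big)\Big].\end{aligned}$$

**Proposition 2.5.** *We have $\deg(\mathbf c,\mathscr P_k,0)=1$. If $\varepsilon_0$ is small, the double-tower solutions are exactly the functions $W+\phi$ with $\mathbf c(x)=0$. Each of them satisfies*

$$4\sin^2\tfrac\pi k\,\tau(d)=\mu\big(1+\tilde O(\epsilon)\big),\qquad2\tau(\ell)=\mu\big(1+\tilde O(\epsilon)\big),\tag{2.6}$$

$$d\sim m\ln k,\qquad\ell\sim(m+2)\ln k,\qquad\epsilon=k^{-\min\{\kappa_0,2\sigma\}+o(1)},\tag{2.7}$$

$$\lambda(\ell)=\Lambda_k-(1+o(1))\eta+\tilde O(\epsilon),\tag{2.8}$$

*where $\eta=O(r^{-\sigma})$ is defined by $V'(r)=-am\,r^{-m-1}(1+\eta)$.*

*Proof.* On $\mathscr P_k$ we have $\mu=k^{-m-2+o(1)}$, and $\tau(s)=e^{-s}k^{o(1)}$ for $s=d,\ell$. Hence $\mathcal F_1$ is negative on the side where $d$ is smallest and positive on the opposite side. The same holds for $\mathcal F_3$ and $\ell$. So $\mathcal F$, and with it $\mathbf c$, has degree one.

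At a zero of $\mathbf c$, Proposition 2.4 gives (2.6), and (2.7) follows. Moreover $u=Gu_+^p>0$, so $u$ is a double-tower solution.

Conversely, let $u$ be a double-tower solution close to the configuration generated by $x$. For $x'\in\Pi$ with $|x'-x|\le1$, let $W'$ be the corresponding sum of bumps. Then

$$\int(u-W')\,Y(\cdot-x')=b(x'-x)+O(|x'-x|^2+\varepsilon_0)+o(1).$$

By Brouwer's theorem this vanishes at some $x'\in\mathscr P_k$ with $|x'-x|\le C\varepsilon_0$. For small $\varepsilon_0$ we have $\|u-W'\|_0\le\varepsilon_1$. Uniqueness in Proposition 2.3 then gives $u=W'+\phi(x')$ and $\mathbf c(x')=0$.

Finally, $\mu=Ar^{-m-2}(1+\eta)$, $r=\theta^{-1}d\,(1+O(k^{-2}))$ and $k^{-2}\le\epsilon$. Thus (2.6) reads

$$d^{m+2}\tau(d)=A\theta^m\big(1+\eta+\tilde O(\epsilon)\big),\qquad2\tau(\ell)=\theta^2\tau(d)\big(1+\tilde O(\epsilon)\big).$$

Take logarithms, subtract the logarithms of (1.3), and use $(\ln\tau)'\to-1$. Both $d-d_k$ and $\ell-\ell_k$ are then of the form $-(1+o(1))\eta+\tilde O(\epsilon)$. Since $\lambda'\to1$, (2.8) follows. ∎

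## 3. Non-degeneracy and Morse index of the solutions

Let $u$ be any double-tower solution, and put $q=pu^{p-1}$ and $L=-\Delta+V-q$. Functions may now be complex valued. By (2.6),

$$e^{-d}=\tilde O(k^2\mu),\qquad e^{-\ell}=\tilde O(\mu).\tag{3.1}$$

On $L^2(\mathbb R^N)$, let $\mathcal K=q^{1/2}Gq^{1/2}$ and $\mathcal A=I-\mathcal K$. The compact operators $\mathcal K$ and $G^{1/2}qG^{1/2}$ have the same nonzero eigenvalues. Hence $L$ and $\mathcal A$ have the same index, and $\psi\mapsto q^{1/2}\psi$ is an isomorphism between their kernels. This is the Birman–Schwinger principle.

For $\xi=(\xi_z)_{z\in X}$ with $\xi_z\in\mathbb C^N$, define

$$\zeta(\xi)=q^{1/2}\sum_{z\in X}1_{\Omega_z}\,\xi_z\cdot\nabla u .$$

Let $\mathcal Y$ be the range of $\zeta$ and let $Q$ be the orthogonal projection onto $\mathcal Y^\perp$. Let $\mathcal A_\perp$ be the restriction of $Q\mathcal AQ$ to $\mathcal Y^\perp$.

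**Lemma 3.1.** *We have $\|\zeta(\xi)\|_2\asymp|\xi|$, $\|\mathcal A\zeta(\xi)\|_2=o(|\xi|)$ and $\|\mathcal A_\perp^{-1}\|\le C$. The operator $\mathcal A_\perp$ has index $2k$, and its restriction to symmetric functions has index one.*

*Proof.* Let $q_0=pU^{p-1}$ and $\mathcal K_0=q_0^{1/2}(-\Delta+1)^{-1}q_0^{1/2}$. The operator $I-\mathcal K_0$ has one negative eigenvalue, with radial eigenfunction $q_0^{1/2}U$. Its kernel is spanned by the functions $q_0^{1/2}\partial_\alpha U$. The rest of its spectrum is positive and bounded away from zero.

Embed $L^2$ isometrically in $\bigoplus_{z\in X}L^2$ by $\iota f=((1_{\Omega_z}f)(\cdot+z))_z$. We claim that

$$\big\|\iota\mathcal K\iota^*-\textstyle\bigoplus\mathcal K_0\big\|\to0.$$

Truncate $q$ to $\{\rho\le T\}$ and $q_0$ to $B_T$. This changes both operators by an amount that tends to zero as $T\to\infty$, uniformly in $k$. For fixed $T$, the off-diagonal blocks have norms at most $C_Te^{-|z-z'|/2}$ by Lemma B.1, so their row and column sums tend to zero. The diagonal blocks converge because $u(\cdot+z)\to U$ uniformly on $B_T$, and because

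$$1_{B_T(z)}\big(G-(-\Delta+1)^{-1}\big)=1_{B_T(z)}(-\Delta+1)^{-1}(1-V)G$$

tends to zero in norm. This proves the claim.

By (2.4), $(1_{\Omega_z}q^{1/2}\nabla u)(\cdot+z)\to q_0^{1/2}\nabla U$ in $L^2$. So the projections onto $\iota\mathcal Y$ and onto $\ker\bigoplus(I-\mathcal K_0)$ differ by $o(1)$ in norm. The assertions now follow from the stability of spectral projections under small perturbations in norm. For the last one, note that all these operators commute with $\mathcal G_k$, which permutes the $2k$ negative eigenfunctions of $\bigoplus(I-\mathcal K_0)$ transitively. ∎

Define the real symmetric matrices

$$\mathcal M=\zeta^*\mathcal A\zeta,\qquad\mathcal S=\mathcal M-\zeta^*\mathcal AQ\,\mathcal A_\perp^{-1}Q\mathcal A\zeta .$$

Completing the square gives

$$\operatorname{ind}L=2k+\operatorname{ind}\mathcal S,\qquad\ker L\cong\ker\mathcal S.\tag{3.2}$$

The isomorphism sends $\psi$ to the vector $\xi$ for which $\zeta(\xi)$ is the projection of $q^{1/2}\psi$ onto $\mathcal Y$.

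Put $Z_z=G(1_{\Omega_z}\nabla u^p)$, where $\nabla u^p$ means $\nabla(u^p)$. Differentiating (1.1) gives the exact identity

$$\nabla u=\sum_{z\in X}Z_z-G(u\nabla V).\tag{3.3}$$

Since $\mathcal K\zeta(\xi)=q^{1/2}\sum_z\xi_z\cdot Z_z$, it follows that

$$\mathcal A\zeta(\xi)=q^{1/2}\Big[\sum_{z\ne x}(\xi_x-\xi_z)\cdot Z_z-\xi_x\cdot G(u\nabla V)\Big]\quad\text{in }\Omega.\tag{3.4}$$

Consequently

$$(\mathcal M\xi)_x=\sum_{z\ne x}M_z(\xi_z-\xi_x)-P\xi_x,\qquad M_z=-\int_\Omega\nabla u^p\otimes Z_z,\qquad P=\int Z_x\otimes u\nabla V.\tag{3.5}$$

The other rows of $\mathcal M$ are determined by symmetry.

We compare $\mu^{-1}\mathcal M$ with a model $\mathcal M_0$. It is obtained from (3.5) by replacing $P$ with $P^0=I-(m+2)e_1\otimes e_1$, and $M_z$ with

$$M_z^0=\frac{\lambda(d)\,e\otimes e-I}{4\sin^2(\pi/k)}\quad(z=x_{\pm1}^+),\qquad M_z^0=\frac{\lambda(\ell)\,e\otimes e-I}2\quad(z=x_0^-),$$

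where $e=(z-x)/|z-x|$. For all other $z$ we set $M_z^0=0$. Write $D_j^\pm=\mu^{-1}M_{x_j^\pm}-M^0_{x_j^\pm}$.

**Lemma 3.2.** *We have*

$$|1_\Omega\nabla u^p-\nabla U_x^p|+|Z_x-\nabla U_x|\le\tilde O(\epsilon)\,e^{-\beta|y-x|},\tag{3.6}$$

$$\sum_{j\ne0}j^2|D_j^+|=\tilde O(k^2\epsilon),\qquad\sum_j|D_j^-|=\tilde O(\epsilon).\tag{3.7}$$

*Proof.* Since $|\nabla U|\le CU$,

$$|\nabla u^p-\nabla U_x^p|\le C(u+U_x)^{p-1}\big(|u-U_x|+|\nabla(u-U_x)|\big).$$

In $\Omega$ we estimate this by (2.1), (2.2) and (2.4), as in Lemma 2.2. Outside $\Omega$ we have $|\nabla U_x^p|\le Ce^{-(p-1)D/2}e^{-|y-x|}$. This bounds the first term of (3.6). Lemma B.1 then bounds the second, because

$$Z_x-\nabla U_x=G\big(1_\Omega\nabla u^p-\nabla U_x^p-(V-1)\nabla U_x\big).$$

With $\Psi=U^p*U$ we have $-\int\nabla U_x^p\otimes\nabla U_z=\nabla^2\Psi(x-z)$. By (3.6) and Lemma B.2,

$$M_z=\tau(s)\big(\lambda(s)\,e\otimes e-I\big)+\tilde O(\epsilon)e^{-\beta s},\qquad s=|x-z|.$$

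For the three neighbours of $x$, the bounds required in (3.7) now follow from (2.6) and (3.1). For the other points, use $|M_z|\le Ce^{-\beta|x-z|}$ and (3.1), together with

$$|x-x_j^+|\ge d+D'\ \ (|j|\ge2),\qquad|x-x_j^-|\ge\ell+D'\ \ (j\ne0),\qquad|x-x_j^\pm|\ge\tfrac2\pi|j|d.\qquad∎$$

**Lemma 3.3.** *We have $P_{12}=P_{21}=0$, and*

$$\mu^{-1}P_{\alpha\alpha}=1+\tilde O(\epsilon)\quad(\alpha\ge2),\qquad\mu^{-1}P_{11}=-(m+1)+\tilde O(\epsilon^{1/2}).$$

*Proof.* The first assertion follows from evenness in $y_2$. By (2.5) and (3.6), $uZ_x=U_x\nabla U_x+\tilde O(\epsilon)e^{-|y-x|/10}$. For $\alpha\ge2$ the coordinate $x_\alpha$ is $O(\ln k)$. Lemma B.3 therefore gives

$$\begin{aligned}P_{\alpha\alpha}&=-g(r)\int U\partial_\alpha U\,(x_\alpha+h_\alpha)\Big(1-(m+2)\frac{x\cdot h}{r^2}\Big)dh+\tilde O(\epsilon\mu)\\&=\mu\Big(1-(m+2)\frac{x_\alpha^2}{r^2}\Big)+\tilde O(\epsilon\mu),\end{aligned}$$

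and $x_\alpha^2/r^2=O(k^{-2})$.

For $\alpha=1$ this argument would lose a factor $r$, so we compute the trace instead. By symmetry and (3.3),

$$2k\operatorname{tr}P=\int u\nabla u\cdot\nabla V+\int u\nabla V\cdot G(u\nabla V).$$

Since $|u\nabla V|\le Cr^{-m-1}e^{-\rho/2}$, the last integral is $O(k\mu r^{-m})$. Let $\Phi(y)=\big(1-(m+2)\frac{|y|-r}r\big)y$. Lemma B.3 and a direct computation give

$$\nabla V=-g(r)\Phi+O\big(\mu r^{-\sigma}(1+\rho)^{m+6}\big),\qquad\operatorname{div}\Phi=N-m-2+O(\rho/r).$$

Integrating by parts and using (2.5) and $r^{-\sigma}\le\epsilon^{1/2}$, we get

$$\int u\nabla u\cdot\nabla V=\frac{g(r)}2\int u^2\operatorname{div}\Phi+O(k\mu r^{-\sigma})=2k\mu\big(N-m-2+\tilde O(\epsilon^{1/2})\big).$$

Subtracting the other $N-1$ diagonal entries from the trace gives $P_{11}$. ∎

We now separate the Fourier modes. For $-k/2<n\le k/2$, $\varsigma=\pm1$ and $v\in\mathbb C^N$, consider

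$$\xi_{x_j^+}=e^{\mathrm ijn\theta}\mathcal R^jv,\qquad\xi_{x_j^-}=\varsigma J_3\,\xi_{x_j^+}.\tag{3.8}$$

These are exactly the vectors for which $f=\zeta(\xi)$ satisfies $f\circ\mathcal R=e^{\mathrm in\theta}f$ and $f\circ J_3=\varsigma f$. The $2k$ subspaces (3.8) are mutually orthogonal and span the coefficient space.

On each of them $\mathcal S$ acts by a Hermitian matrix $\mathcal S^\varsigma(n)$, given by $\mathcal S^\varsigma(n)v=(\mathcal S\xi)_x$. The same holds for $\mathcal M$ and $\mathcal M_0$. Because of the reflections $J_4,\dots,J_N$, each of these matrices consists of a $3\times3$ block and $N-3$ diagonal entries.

The elements of $\mathcal Z_k$ give exact null vectors of $\mathcal S$. We find them by projecting on the cell $\Omega$, writing $y=x+(y-x)$, and using parity. In the following table $\alpha\ge4$.

| Element of $\ker L$ | Mode $(n,\varsigma)$ | Null vector, up to a nonzero factor |
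|---|---|---|
| $\psi_{12}$ | $(0,+)$ | $e_2$ |
| $\psi_{13}\pm\mathrm i\psi_{23}$ | $(\pm1,-)$ | $e_3+O(1/k)\in\mathbb C^3$ |
| $\psi_{1\alpha}\pm\mathrm i\psi_{2\alpha}$ | $(\pm1,+)$ | $e_\alpha$ |
| $\psi_{3\alpha}$ | $(0,-)$ | $e_\alpha$ |

For instance, $\psi_{13}\pm\mathrm i\psi_{23}=R\,\partial_3u+O((\ell+\rho)e^{-\rho/2})$ in $\Omega$, and $\ell/R=O(1/k)$. The table lists $3N-6$ independent functions. If $4\le\alpha<\alpha'$, then $q^{1/2}\psi_{\alpha\alpha'}\perp\mathcal Y$ by parity, so $\psi_{\alpha\alpha'}=0$ by (3.2). Thus $\dim\mathcal Z_k=3N-6$.

Put

$$s_n=\frac{\sin(n\pi/k)}{\sin(\pi/k)},\qquad t_n=s_n\cos\frac\pi k,\qquad c_n=\cos\frac{n\pi}k .$$

**Lemma 3.4.** *The matrix $\mathcal M_0^\varsigma(n)$ consists of a $2\times2$ block and $N-2$ diagonal entries. With $v_2=\mathrm iw$, the form of the block is*

$$B=|t_nv_1-c_nw|^2-(\lambda(d)-1)|c_nv_1-t_nw|^2+(m+2)|v_1|^2-\tfrac{1+\varsigma}2\big(|v_1|^2+|w|^2\big).$$

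*The diagonal entries are*

$$\begin{array}{c|cc}&(3,3)&(\alpha,\alpha),\ \alpha\ge4\\\hline\varsigma=+1&s_n^2-\lambda(\ell)&s_n^2-1\\\varsigma=-1&s_n^2-1&s_n^2\end{array}\tag{3.9}$$

*If $(n,\varsigma)\ne(0,+)$, the block has one positive and one negative eigenvalue, both of modulus at least $C^{-1}(1+n^2)$. For $(0,+)$ it equals $\operatorname{diag}(m+2-\lambda(d),0)$.*

*Proof.* There are $2k$ horizontal edges and $k$ vertical edges. So for $\xi$ as in (3.8),

$$v^*\mathcal M_0^\varsigma(n)v=-h^*M^0_{x_1^+}h-\tfrac12\,h'^*M^0_{x_0^-}h'-v^*P^0v,$$

where $h=e^{\mathrm in\theta}\mathcal Rv-v$ and $h'=\varsigma J_3v-v$. Rotate the horizontal edge by $-\theta/2$, so that its direction is $e_2$. Up to a phase, $h$ then becomes

$$2\sin\tfrac\pi k\;\big(\mathrm i(t_nv_1-c_nw),\ c_nv_1-t_nw,\ \mathrm is_nv_3,\dots,\mathrm is_nv_N\big).$$

The vertical term equals $-(\lambda(\ell)-1)|v_3|^2$ if $\varsigma=1$, and $|v|^2-|v_3|^2$ if $\varsigma=-1$. This gives the formulas.

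For $n=0$ the block is diagonal, and the assertions are immediate. For $1\le n\le k/2$ we have $0\le c_n\le t_n$ and $t_n\ge n/2$. Put $\varrho=c_n/t_n\le\min\{1,1/t_n\}$. As a function of $(v_1,w)$,

$$B(0,1)\le-(\lambda(d)-2)t_n^2,\qquad B(1,\varrho)\ge t_n^2(1-\varrho^2)^2+m\ge C^{-1}t_n^2 .$$

The last inequality uses $m>0$ if $t_n\le2$, and $\varrho\le\frac12$ otherwise. These two bounds give the assertion on the eigenvalues. Negative $n$ follow by complex conjugation. ∎

The next proposition is the main estimate.

**Proposition 3.5.** *Uniformly in $n$ and $\varsigma$, the matrix $E^\varsigma(n)=\mu^{-1}\mathcal S^\varsigma(n)-\mathcal M_0^\varsigma(n)$ satisfies*

$$E^\varsigma(n)=\tilde O\big(\epsilon^{1/2}(1+n^2)\big),\qquad E^\varsigma_{\alpha\alpha}(n)=\tilde O\big(\epsilon(1+n^2)\big)\quad(\alpha\ge3).$$

*Proof.* **Step 1. The Schur correction.** In $\Omega$, (2.2) gives

$$(p-1)\rho+2|y-z|\ge(1+\vartheta)|x-z|.$$

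By (3.6), it follows that $\|q^{1/2}Z_z\|_{L^2(\Omega)}\le Ce^{-\beta(1+\vartheta)|x-z|/2}$. For $\xi$ as in (3.8) with $|v|=1$, we have $|\xi_{x_j^+}-\xi_x|\le|j|(1+|n|)\theta$. Hence (3.4) and (3.1) give

$$\begin{aligned}\|\mathcal A\zeta(\xi)\|^2_{L^2(\Omega)}&=\tilde O\Big(\frac{1+n^2}{k^2}e^{-(1+\vartheta)d}+e^{-(1+\vartheta)\ell}+r^{-2m-2}\Big)\\&=\tilde O\big(\mu\epsilon(1+n^2)\big).\end{aligned}$$

All cells contribute equally, and $|\xi|^2=2k$. By Lemma 3.1, the same bound holds for $\mathcal S^\varsigma(n)-\mathcal M^\varsigma(n)$. Together with (3.5) and (3.7), this shows that

$$E^\varsigma(n)=F(n)+\tilde O\big(\epsilon(1+n^2)\big),\tag{3.10}$$

where

$$F(n)=\sum_{j\ne0}D_j^+\big(e^{\mathrm ijn\theta}\mathcal R^j-I\big)-\big(\mu^{-1}P-P^0\big).$$

**Step 2. Reduction to $n=0,1$.** By Taylor's formula and (3.7),

$$F(n)=F(0)+nF'+\tilde O(\epsilon n^2),\qquad F'=\mathrm i\theta\sum_{j\neq0}jD_j^+\mathcal R^j .$$

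The reflection $J_2$ gives $F(-n)=J_2F(n)J_2$. So an entry with exactly one index equal to $2$ is odd in $n$, and it equals $nF_{\alpha\alpha'}(1)+\tilde O(\epsilon n^2)$. Every other entry is even in $n$, and it equals $F_{\alpha\alpha'}(0)+\tilde O(\epsilon n^2)$.

In view of (3.10), it suffices to prove the required bound for each entry of $F$, or of one of $E^\pm$, at $n=1$. For a diagonal entry, $n=0$ is also enough.

**Step 3. The exact identities.** For $\alpha\ge3$ we have $\mathcal Re_\alpha=e_\alpha$. Hence $F_{\alpha\alpha}(0)=1-\mu^{-1}P_{\alpha\alpha}=\tilde O(\epsilon)$ by Lemma 3.3.

Both $\mathcal S^+(0)$ and $\mathcal M_0^+(0)$ annihilate $e_2$. So $E^+_{22}(0)=0$, and Step 2 gives $F_{22}(1)=\tilde O(\epsilon)$.

Next, $\mathcal R(e_1+\mathrm ie_2)=e^{-\mathrm i\theta}(e_1+\mathrm ie_2)$. Therefore

$$F(1)(e_1+\mathrm ie_2)=-(\mu^{-1}P-P^0)(e_1+\mathrm ie_2).$$

By Lemma 3.3, the second and first components read

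$$F_{21}(1)+\mathrm iF_{22}(1)=\tilde O(\epsilon),\qquad F_{11}(1)+\mathrm iF_{12}(1)=\tilde O(\epsilon^{1/2}).$$

The first relation bounds $F_{21}(1)$. Since $E^\varsigma(1)$ is Hermitian, it also bounds $F_{12}(1)$. The second relation then bounds $F_{11}(1)$.

The upper $2\times2$ block of $\mu^{-1}\mathcal S^-(1)$ is now known to be $O(\ln k)$. Since $\mathcal S^-(1)$ annihilates a vector $e_3+O(1/k)\in\mathbb C^3$, we obtain

$$E^-_{\alpha3}(1)=\mu^{-1}\mathcal S^-_{\alpha3}(1)=O(k^{-1}\ln k)=\tilde O(\epsilon^{1/2}),\qquad\alpha=1,2.$$

The entries $E^-_{3\alpha}(1)$ are the conjugates of these. All remaining entries of $E^\varsigma(n)$ vanish. ∎

**Proof of Theorem 1.1(i)–(iii).** Let $(n,\varsigma)\ne(0,+)$. By Lemma 3.4 and Proposition 3.5, the upper $2\times2$ block of $\mu^{-1}\mathcal S^\varsigma(n)$ has one eigenvalue of each sign, and its inverse is $O((1+n^2)^{-1})$. In the mode $(0,+)$ we discard the exact null vector $e_2$ and use the negative $(1,1)$ entry in place of the block. Altogether these blocks contribute $2k$ to the index of $\mathcal S$.

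Eliminating the block changes the $(3,3)$ entry by $\tilde O(\epsilon(1+n^2))$, since the off-diagonal entries enter quadratically. What remains of $\mu^{-1}\mathcal S$ is a list of scalars, equal to those in (3.9) up to $\tilde O(\epsilon(1+n^2))$.

First consider the scalars corresponding to $s_n^2-1$ and $s_n^2$. We have $s_0=0$, $s_{\pm1}^2=1$ and $|s_n|\ge2|n|/\pi$. So each scalar has the sign of its model value whenever that value is nonzero. Exactly $N-2$ of them are negative, all with $n=0$. Whenever the model value is zero, the table of null vectors shows that the scalar is exactly zero. Together with $e_2$, these zeros account for $\mathcal Z_k$.

It remains to consider the scalar $f_n$ corresponding to $s_n^2-\lambda(\ell)$. We have $f_{-n}=f_n$, and $f_n>0$ for $|n|>\ln k$. For $|n|\le\ln k$ we have $s_n^2=n^2+O(n^4/k^2)$, so (2.7) and (2.8) give

$$f_n=n^2-\Lambda_k+(1+o(1))\eta+\tilde O(\epsilon)=n^2-\Lambda_k+o(\delta_k).\tag{3.11}$$

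Thus $f_0<0$, and $f_n$ vanishes for at most one pair $\pm n$. This proves (ii).

The kernel at frequency $n=0$ is spanned by $\psi_{12}$ and the $\psi_{3\alpha}$ with $\alpha\ge4$. These functions are odd in $y_2$ and in $y_\alpha$ respectively. This proves (i).

If $k$ is not resonant, (3.11) shows that no $f_n$ vanishes and that exactly $2\lfloor\sqrt{\Lambda_k}\rfloor+1$ of them are negative. By (3.2), $\ker L=\mathcal Z_k$ and

$$\operatorname{ind}L=2k+2k+(N-2)+2\big\lfloor\sqrt{\Lambda_k}\big\rfloor+1 .$$

This proves (iii). ∎

## 4. Uniqueness, resonances and existence of degenerate solutions

**End of the proof of Theorem 1.1.** Existence follows from Proposition 2.5. Since $\mathbf c$ has degree one, uniqueness follows once we show that the Jacobian determinant of $\mathbf c$ is positive at every zero $x$.

Restrict $\mathcal A$ to symmetric functions. By Lemma 3.1 it has two eigenvalues of size $o(1)$. The rest of its spectrum stays away from zero and contains exactly one negative eigenvalue. Section 3 shows that $\mathcal S^+(0)$ is negative definite on $\Pi$. So the restriction is invertible and has index three, and both small eigenvalues are negative.

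Let $v\in\Pi$ be a unit vector. Let $\xi$ be given by (3.8) with $(n,\varsigma)=(0,+)$, and put $f=q^{1/2}GY_v$. Then $\|f\|_2^2\le Ck$, and (3.6) gives

$$\langle f,\zeta(\xi)\rangle=\int Y_v\sum_z\xi_z\cdot Z_z=2k(b+o(1)).$$

By Lemma 3.1, $\zeta(\xi)$ lies within $o(\sqrt k)$ of the span of the two eigenfunctions with small eigenvalues. Hence the projection of $f$ onto that span has squared norm at least $k/C$. Using $L^{-1}=G+Gq^{1/2}\mathcal A^{-1}q^{1/2}G$ on symmetric functions, we find

$$k^{-1}\langle L^{-1}Y_v,Y_v\rangle=O(1)+k^{-1}\langle\mathcal A^{-1}f,f\rangle\to-\infty .$$

So the map $\mathcal Nv=\int(L^{-1}Y_v)\,Y(\cdot-x)$ is negative definite on $\Pi$, and $\det\mathcal N>0$.

Now differentiate (2.3) with respect to $x$ in the direction $v$. Since $\mathbf c(x)=0$, the derivatives satisfy $L\dot u=Y_{\dot{\mathbf c}}$ and

$$\int\dot u\,Y(\cdot-x)=\int\dot W\,Y(\cdot-x)+\int\phi\,(v\cdot\nabla)Y(\cdot-x)=-bv+o(1).$$

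Thus $\mathcal N\,\mathbf c'(x)=-bI+o(1)$ on the plane $\Pi$, and $\det\mathbf c'(x)>0$. ∎

**Proof of Theorem 1.2.** Regard $k$ as a real variable in (1.3). Differentiating and using (1.2), we get

$$k\,\partial_k\Lambda_k\to m+2,\qquad a\,\partial_a\Lambda_k\to-1\qquad(k\to\infty),\tag{4.1}$$

locally uniformly in $a$. For large $n$, let $\bar k_n$ be the real solution of $\Lambda_k=n^2$. Then $\ln\bar k_n\sim n^2/(m+2)$ and $\bar k_{n+1}/\bar k_n\to\infty$.

By (4.1), an integer $k$ satisfying (1.4) with this $n$ lies within $o(\bar k_n^{1-\kappa})$ of $\bar k_n$. There are at most $1+o(\bar k_n^{1-\kappa})$ such integers. Summing over the $n$ with $\bar k_n\le2K$ proves (i).

For (ii), the condition on $m$ is equivalent to $\kappa_0>1$. Let $I\subset(0,\infty)$ be a compact interval. Let $I_n$ be the set of $a\in I$ for which some integer $k$ satisfies (1.4) with the given $n$. By (4.1), all such $k$ lie in an interval $[K_n,CK_n]$ with $\ln K_n\asymp n^2$. Each of them contributes a set of $a$ of measure $O(\delta_k)$. Since $\delta_k=k^{-1}(\ln k)^{-2/3}$,

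$$|I_n|\le C(\ln K_n)^{-2/3}\le Cn^{-4/3}.$$

By the Borel–Cantelli lemma, almost every $a\in I$ belongs to only finitely many $I_n$. Each $n$ accounts for finitely many $k$, so (ii) follows. ∎

**Proof of Theorem 1.3.** For each $K$, consider the set of $a$ such that $|\Lambda_k-n^2|<k^{-2}$ for some integers $k\ge K$ and $n$. It is open. It is also dense: by (4.1), if $k$ is the integer nearest to $\bar k_n$, a change of $a$ of size $O(1/k)$ achieves $\Lambda_k=n^2$. By Baire's theorem the intersection of these sets is a dense $G_\delta$. Fix $a$ in it, and choose integers $k_i,n_i$ with

$$k_{i+1}\ge10k_i,\qquad|\Lambda_{k_i}-n_i^2|<k_i^{-2}.$$

Put $r_i=\frac m{2\pi}k_i\ln k_i$. Take $\chi_1\in C_c^\infty((\frac13,3))$ equal to $1$ on $[\frac12,2]$. Take a smooth $V_0\ge1$ that is constant near $0$ and equals $1+ar^{-m}$ for $r\ge1$. For $t\in[-1,1]^{\mathbb N}$, define

$$V_t(r)=V_0(r)+am\int_r^\infty s^{-m-1-\sigma}\sum_it_i\,\chi_1(s/r_i)\,ds .$$

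If $k_1$ is large, these potentials satisfy (V) uniformly in $t$. For $k=k_i$, (2.7) gives $r/r_i\to1$, so $\eta=t_ir^{-\sigma}$. Since $\sigma<\min\{\kappa_0,2\sigma\}$, formulas (2.7) and (3.11) give

$$f_{n_i}=(t_i+o(1))\,r^{-\sigma}\qquad(i\to\infty),$$

uniformly in $t$. Let $\varphi_i(t)$ denote the number $\mu f_{n_i}$ for the potential $V_t$ and $k=k_i$. Discard finitely many indices, setting the corresponding $t_i$ equal to zero. Then $\pm\varphi_i(t)>0$ whenever $t_i=\pm1$.

Each $\varphi_i$ is continuous in the product topology. Indeed, $t\mapsto V_t$ is continuous into $L^\infty$. For fixed $i$, the solutions $u_{k_i}$ form a precompact set in $H^1\cap L^\infty$, by (2.4) and elliptic estimates. Their limits are double-tower solutions, so uniqueness shows that $u_{k_i}$ depends continuously on $t$. The cells do not depend on $t$, and therefore $\mathcal A$, $\zeta$, $\mathcal S$ and $\varphi_i$ are continuous.

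By the Schauder–Tychonoff theorem, the map

$$t\mapsto\Big(\max\big\{-1,\min\{1,\,t_i-\varphi_i(t)\}\big\}\Big)_i$$

has a fixed point. The sign conditions force $\varphi_i(t)=0$ there for every remaining $i$. For this potential $f_{\pm n_i}=0$, and so $\dim\ker L_{k_i}=3N-4$. ∎

## Appendix A. Pohozaev identities

The boundary of $\Omega$ consists of three faces $\Sigma_z$, one for each neighbour $z\in\{x_1^+,x_{-1}^+,x_0^-\}$. The face $\Sigma_z$ lies in the hyperplane $H_z$ bisecting $x$ and $z$, and its outer normal is $\nu_z=(z-x)/|z-x|$.

**Lemma A.1.** *The solution $u$ of (2.3) satisfies*

$$\mathcal F=\sum_zT_z\nu_z-\frac12\int_\Omega u^2\nabla V,\qquad T_z=\int_{\Sigma_z}\Big(\frac{|\nabla u|^2+Vu^2}2-\frac{u_+^{p+1}}{p+1}\Big).$$

*Proof.* Multiply (2.3) by $\nabla u$ and integrate over $\Omega$. The reflection in each $H_z$ belongs to $\mathcal G_k$, so the normal derivative of $u$ vanishes on $\partial\Omega$. ∎

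**Proof of Proposition 2.4.** Fix a neighbour $z$, and put $s=|x-z|$ and $w=U_x+U_z$. Multiply $-\Delta w+w=U_x^p+U_z^p$ by $\nu_z\cdot\nabla w$ and integrate over the side of $H_z$ containing $x$. Using Lemma B.2, we get

$$\frac12\int_{H_z}(|\nabla w|^2+w^2)=\int_{\mathbb R^N}U_x^p\,\nu_z\cdot\nabla U_z+O(e^{-\beta(p+1)s/2})=s\tau(s)+\tilde O(\epsilon e^{-s}).$$

Every third point $z'\in X$ satisfies $\max\{|z'-x|,|z'-z|\}\ge s+D'$. So, with $\rho_2=\operatorname{dist}(y,X\setminus\{x,z\})$,

$$2|y-x|\ge s,\qquad|y-x|+\rho_2\ge s+D'\qquad\text{on }H_z.$$

On $H_z\setminus\Sigma_z$ we have $\rho_2\le|y-x|$. This part of the integral above is therefore $\tilde O(\epsilon e^{-s})$.

On $\Sigma_z$, by (2.1) and (2.4), the integrand of $T_z$ differs from $\frac12(|\nabla w|^2+w^2)$ by at most

$$\tilde O(\epsilon)e^{-2\beta\rho}+Ce^{-\beta(\rho+\rho_2)}+Ce^{-\beta(p+1)\rho}.$$

The integral of this is again $\tilde O(\epsilon e^{-s})$. Hence $T_z=s\tau(s)(1+\tilde O(\epsilon))$.

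By (2.5) and Lemma B.3,

$$-\frac12\int_\Omega u^2\partial_\alpha V=\mu\,x_\alpha\big(1+\tilde O(\epsilon)\big),\qquad\alpha=1,3.$$

The three normals are $-\sin\frac\pi k\,e_1\pm\cos\frac\pi k\,e_2$ and $-e_3$. Substituting in Lemma A.1 completes the proof. ∎

## Appendix B. Basic estimates

**Lemma B.1.** *The kernel of $G$ satisfies $0<G(y,z)\le C|y-z|^{2-N}e^{-\beta|y-z|}$. If $\varphi\ge0$ is 1-Lipschitz and $|f|\le e^{-\beta\varphi}$, then $|Gf|+|\nabla Gf|\le Ce^{-\beta\varphi}$.*

*Proof.* By (V), $V\ge1$ outside a ball $B$. Comparison with $-\Delta+\inf V$ shows that $G(y,z)\le C|y-z|^{2-N}$ and that $G$ decays at infinity. For $y\in B$, the maximum principle outside $2B$ then gives $G(y,z)\le C\Gamma(y-z)$ for all $z$. By the resolvent identity, for all $y$ and $z$,

$$G(y,z)\le\Gamma(y-z)+C\int_B\Gamma(y-y')\,\Gamma(y'-z)\,dy'.$$

Now use $\Gamma(y)\le C|y|^{2-N}e^{-\beta|y|}$, and the fact that one of $|y-y'|$ and $|y'-z|$ is at least $|y-z|/2$. This proves the first bound.

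Using it with an exponent in $(\beta,1)$ gives the bound on $Gf$. Interior estimates give the bound on the gradient. ∎

**Lemma B.2.** *Let $\Psi=U^p*U$. As $s=|y|\to\infty$,*

$$\nabla\Psi=-\tau(s)y+O(e^{-\beta ps}),\qquad\nabla^2\Psi=\tau(s)\Big(\lambda(s)\frac{y\otimes y}{s^2}-I\Big)+O(e^{-\beta ps}).$$

*Proof.* We have $\Psi=\Gamma*f$ with $f=U^p*U^p$. The function $f$ is radial, $\int fe^{y_1}=\gamma^2$, and its derivatives of order at most two are $O(e^{-\beta p|y|})$. Use a radial cutoff to write $f=f_1+f_2$, where $f_1$ is supported in $B_{s-1}$ and $f_2$ vanishes in $B_{s-2}$.

The spherical means about $0$ of a solution of $\Delta w=w$ equal $w(0)$ times those of $e^{y_1}$. Hence $\Gamma*f_1=\big(\int f_1e^{y_1}\big)\Gamma$ outside $B_{s-1}$. Moreover $\int f_1e^{y_1}=\gamma^2+O(e^{-(\beta p-1)s})$, and the derivatives of $\Gamma*f_2$ of order at most two are $O(e^{-\beta ps})$. It remains to differentiate $\gamma^2\Gamma$. ∎

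**Lemma B.3.** *For all $h\in\mathbb R^N$,*

$$\partial_\alpha V(x+h)=-g(r)\Big[(x_\alpha+h_\alpha)\Big(1-(m+2)\frac{x\cdot h}{r^2}\Big)+O\Big(\frac{(1+|x_\alpha|)(1+|h|)^{m+6}}{r^{1+\sigma}}\Big)\Big].$$

*Proof.* Let $|s|\le r/2$. Summing the second condition of (V) over steps of length at most one gives

$$V'(r+s)-V'(r)=am(m+1)\,s\,r^{-m-2}+O\big((1+|s|)^2r^{-m-2-\sigma}\big).$$

With the first condition, this yields

$$g(r+s)=g(r)\Big(1-(m+2)\frac sr+O\big((1+|s|)^2r^{-1-\sigma}\big)\Big).$$

For $|h|\le r/2$, take $s=|x+h|-r=x\cdot h/r+O(|h|^2/r)$ and use $\nabla V(y)=-g(|y|)\,y$. For $|h|>r/2$, the error term dominates the other terms, since $\nabla V$ is bounded. ∎

## References

[1] W. Ao, M. Musso, J. Wei, *Nondegeneracy of nonradial sign-changing solutions to the nonlinear Schrödinger equation*, Bull. Soc. Math. France 147 (2019).

[2] M. del Pino, J. Wei, W. Yao, *Intermediate reduction method and infinitely many positive solutions of nonlinear Schrödinger equations with non-symmetric potentials*, Calc. Var. PDE 53 (2015); arXiv:1309.7196.

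[3] L. Duan, M. Musso, *New type of solutions for the nonlinear Schrödinger equation in $\mathbb R^N$*, J. Differential Equations 336 (2022); arXiv:2006.16125.

[4] Y. Gao, Y. Guo, *Non-degeneracy of double-tower solutions for nonlinear Schrödinger equation and applications*, arXiv:2311.03966.

[5] L. Glangetas, *Uniqueness of positive solutions of a nonlinear elliptic equation involving the critical exponent*, Nonlinear Anal. 20 (1993).

[6] Y. Guo, M. Musso, S. Peng, S. Yan, *Non-degeneracy and existence of new solutions for the Schrödinger equations*, J. Differential Equations 326 (2022); arXiv:2106.15431.

[7] R. He, X. Liu, Q. Wang, Y. Wu, *Infinitely many nonradial positive solutions for two-coupled nonlinear Schrödinger equations in $\mathbb R^N$ without symmetry*, arXiv:2611.07359.

[8] M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989).

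[9] Z. Liu, L. Sun, *Nondegeneracy for double-crown nodal solution of Yamabe equation*, arXiv:2612.05784.

[10] M. Musso, J. Wei, *Nondegeneracy of nodal solutions to the critical Yamabe problem*, Comm. Math. Phys. 340 (2015).

[11] W.-M. Ni, I. Takagi, *Locating the peaks of least-energy solutions to a semilinear Neumann problem*, Duke Math. J. 70 (1993).

[12] J. Wei, S. Yan, *Infinitely many positive solutions for the nonlinear Schrödinger equations in $\mathbb R^N$*, Calc. Var. PDE 37 (2010); arXiv:0804.4031.
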